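# Planar-𝓕 Deletion: a sublogarithmic approximation ratio, and a quadratic ratio with weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a finite family of graphs containing a planar graph, and let $\eta$ bound the treewidth of $\mathcal F$-minor-free graphs. We give a deterministic $O(\log\eta/\log\log\eta)$-approximation for $\mathcal F$-Deletion in time $f(\mathcal F)\,n^{O(1)}$. The best previous ratio was $O(\log\eta)$. For vertex-weighted graphs we give a randomized $O(\eta^2)$-approximation. The best previous ratio independent of $n$ was at least double-exponential in $\eta$.

## 1. Introduction

Throughout, $\mathcal F$ is a finite family of graphs, at least one of which is planar. Its members need not be connected. A *deletion set* of an $n$-vertex graph $G$ is a set $X\subseteq V(G)$ such that $G-X$ has no minor in $\mathcal F$. We write $\mathrm{OPT}$ for the minimum size of a deletion set, or the minimum weight in the weighted problem.

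The $\mathcal F$-minor-free graphs have bounded treewidth. Fix an upper bound $\eta=\eta(\mathcal F)\ge3$ on it, and put $h=\eta+1$. If $\mathcal F$ contains a planar graph on $p$ vertices, one can take $\eta=p^{O(1)}$ [4].

### Previous results

Fomin, Lokshtanov, Misra and Saurabh [7, Theorem 1] gave a randomized approximation algorithm whose ratio is an unspecified constant depending on $\mathcal F$. Gupta, Lee, Li, Manurangsi and Włodarczyk [10] improved this to a deterministic $O(\log\eta)$-approximation in time $f(\mathcal F)n^{O(1)}$. They built on Lee's $O(\log k)$-approximations for $k$-Vertex Separator and $k$-Path Transversal [14]. To my knowledge these logarithmic ratios have not been improved; see [17] for a 2026 account.

For the weighted problem, Agrawal et al. [1] obtained ratio $O_{\mathcal F}(\log^{1.5}n)$. Kim, Lee and Thilikos [12] obtained a constant ratio when the forbidden minor consists of parallel edges between two vertices. Włodarczyk [18] then gave a randomized constant-factor approximation for every $\mathcal F$, in time $f(\mathcal F)n^{O(\eta)}$. As noted in [18], the factor obtained there is at least double-exponential in $\eta$.

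### New results

All constants hidden in $O(\cdot)$ below are absolute.

**Theorem 1.** There is a deterministic algorithm that runs in time $f(\mathcal F)\,n^{O(1)}$ and finds a deletion set of size
$$O\!\left(\frac{\log\eta}{\log\log\eta}\right)\cdot\mathrm{OPT}.$$

**Theorem 2.** For graphs with nonnegative rational vertex weights, there is a randomized algorithm that always outputs a deletion set, of expected weight at most
$$\bigl(1800(\eta+1)^2+1\bigr)\cdot\mathrm{OPT}.$$
Its expected running time is $f(\mathcal F)\,n^{O(\eta)}$ times a polynomial in the bit length of the weights.

Theorem 1 gives ratio $O(\log k/\log\log k)$ for deletion to treewidth, pathwidth or treedepth at most $k$. It gives the same ratio for $k$-Vertex Separator (forbid all trees on $k+1$ vertices) and $k$-Path Transversal (forbid the path on $k$ vertices). In each case the previous ratio was $O(\log k)$ [10, 14].

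We do not address the kernelization and exact algorithms of [7], and we do not decide whether an absolute constant ratio is possible.

### Methods and credit

For Theorem 1 we use the iterative improvement scheme of [10] and a labeling relaxation in the style of Kleinberg and Tardos [13]. In [10], such a relaxation was used for edge deletion. The new ingredient is its rounding for vertex deletion (Lemma 5). That proof combines region growing [8, 15] with a mutual-information pigeonhole argument, familiar from correlation rounding [16]. Its list-prediction step resembles list stability in private learning [9].

For Theorem 2 we follow Włodarczyk's strategy [18]: sample a protrusion, then sample a set inside it with probability inversely proportional to its weight. There are three new ingredients:

- a relaxed notion of solution that is preserved by local exchanges;
- a distribution on protrusions that meets every relaxed solution with probability at least $1/20$, compared with $2^{-O(\eta)}$ in [18];
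- a dimension argument showing that $O(\eta^2)$ candidate sets per protrusion suffice.

The last uses the classical matrix representation of disjoint paths [11].

### Notation and standard facts

$N(U)$ is the set of vertices outside $U$ with a neighbor in $U$. For a function $x$ on vertices, $x(U)=\sum_{v\in U}x_v$. A *separation* of $G$ is a partition $(A_1,Y,A_2)$ of $V(G)$, with empty parts allowed, such that no edge joins $A_1$ to $A_2$. We use Menger's theorem and the following facts.

**(F1)** [5, Chapter 7] If $\mathrm{tw}(G)\le\eta$ and $W\subseteq V(G)$, there is a set $Y$ with $|Y|\le h$ such that every component of $G-Y$ contains at most $|W|/2$ vertices of $W$. There is also a separation $(A_1,Y,A_2)$ with $|Y|\le h$ and $|A_i\cap W|\le\frac23|W|$ for $i=1,2$.

**(F2)** [6, Section 11.2] Let $b\ge2$. Suppose that for every set $W$ of $2b+1$ vertices there is a set $Z$ with $|Z|\le b$ such that every component of $G-Z$ contains at most $b$ vertices of $W$. Then $\mathrm{tw}(G)\le3b$.

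**(F3)** [2, 3] In a graph of treewidth at most $t$, a minimum-weight vertex set satisfying a monadic second-order formula $\varphi$ can be found in time $f(t,\varphi)$ times a fixed polynomial in the input size. In particular, this applies to deletion sets.

## 2. The unweighted problem

Fix an integer $k\ge16$ and put
$$T=\lceil\ln k\rceil,\qquad L=\left\lceil\frac{2T}{1+\frac12+\dots+\frac1T}\right\rceil=O\!\left(\frac{\log k}{\log\log k}\right).$$
Let $G=(V,E)$, and let $R\subseteq V$ be a set of *terminals*. A *$k$-separator* is a set $Y$ such that every component of $G-Y$ contains at most $k$ terminals. Let $\mathrm{sep}(G,R)$ be the minimum size of a $k$-separator.

**Lemma 3** ([10]). $\mathrm{sep}(G,R)\le\mathrm{OPT}+h|R|/k$.

*Proof.* Start the separator with an optimal deletion set. Root a tree decomposition of width at most $\eta$ of the remaining graph. While more than $k$ terminals remain, choose a deepest node whose subtree contains more than $k$ remaining terminals in its bags. Add the bag of this node to the separator, and discard all vertices in the bags of the subtree.

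Each component cut off in this way lies in the bags of one child subtree, so it has at most $k$ terminals. There are at most $|R|/k$ rounds. ∎

### 2.1 The relaxation

A *label* is a set of at most $k$ vertices of the input graph. A *fractional partition* of $(G,R)$ assigns to each vertex $v$ a number $x_v\ge0$ and a probability distribution $\mu_v$ on labels, such that:

- **(P1)** for $u\in R$, every label in the support of $\mu_u$ contains $u$;
- **(P2)** for every edge $uv$, $\ d_{\rm TV}(\mu_u,\mu_v)\le x_u+x_v$.

Here $d_{\rm TV}$ is total variation distance. A fractional partition restricts to any induced subgraph, with the labels left unchanged.

**Lemma 4.** In time $2^{O(k\log k)}n^{O(1)}$ one can compute a fractional partition with $x(V)\le5\,\mathrm{sep}(G,R)$ in which each terminal belongs to at most $\Delta=(2k+1)^{2k}$ of the labels used.

*Proof.* Let $Y$ be a minimum $k$-separator. For vertex lengths $\ell_v\ge0$, let $d(u,v)$ be the minimum length of a $u$–$v$ path, counting its ends. First solve Lee's relaxation [14]: minimize $\ell(V)$ subject to
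$$\sum_{v\in R}\max\{0,1-d(u,v)\}\le k\qquad(u\in R).$$
With the usual distance variables this is a linear program of polynomial size. The indicator of $Y$ is feasible, so $\ell(V)\le|Y|$.

Let $\Gamma$ be the graph on $R$ that joins distinct $u,v$ when $d(u,v)\le1/2$. Its maximum degree is at most $2k$. Let $\mathcal Z$ consist of $\emptyset$ and all sets of at most $k$ terminals that are connected in $\Gamma$. A member of $\mathcal Z$ containing $u$ is the vertex set of a walk from $u$ with at most $2k$ steps. So $u$ lies in at most $\Delta$ members.

Now minimize $x(V)$ over fractional partitions with labels in $\mathcal Z$. This is a linear program of size $2^{O(k\log k)}n^{O(1)}$. It remains to exhibit a solution of value at most $5|Y|$.

For $v\notin Y$, let $\delta(v)$ be the minimum length of a path in $G-Y$ from a terminal to $v$, or $\infty$ if there is none. When it is finite, let $\pi(v)$ be a terminal attaining it. For a terminal $u$ we have $\delta(u)=\ell_u$, and we take $\pi(u)=u$.

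For $\theta\in[0,1/4]$, obtain $Y'$ from $Y$ by adding every $v$ with $\delta(v)-\ell_v\le\theta<\delta(v)$. By averaging, some $\theta$ gives $|Y'|\le|Y|+4\ell(V)\le5|Y|$.

Let $K$ be a component of $G-Y'$ that contains a terminal. That terminal has $\delta\le\theta$. If $v,v'\in K$ are adjacent and $\delta(v)\le\theta$, then $\delta(v')-\ell_{v'}\le\theta$, so $\delta(v')\le\theta$. Hence $\delta\le\theta$ throughout $K$, and adjacent $v,v'\in K$ satisfy $d(\pi(v),\pi(v'))\le1/2$.

Thus $\pi(K)$ is connected in $\Gamma$. It lies in one component of $G-Y$, so $\pi(K)\in\mathcal Z$. It also contains $K\cap R$.

Give every vertex of $K$ the label $\pi(K)$ with probability one. Give vertices in terminal-free components the label $\emptyset$, and give $v\in Y'$ the label $\{v\}\cap R$. With $x$ the indicator of $Y'$, both (P1) and (P2) hold. ∎

### 2.2 Finding one cluster

Ordinary region growing loses a factor $\log k$. We show that the loss can be reduced to $O(t(I_t+1))$, where $I_t$ is the information that one more sampled label gives about a random terminal after $t$ samples. The numbers $I_t$ sum to at most $\ln k$, and the harmonic series then saves a factor $\log\log k$.

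**Lemma 5.** Let $(x,\mu)$ be a fractional partition of $(G,R)$ with $R\ne\emptyset$ and $x_v\le1/(16L)$ for all $v$. Let $\sigma>0$ satisfy $x(V)\le\sigma|R|$, and define
$$\mathrm{vol}(U)=x(U)+\sigma|U\cap R|.$$
Then there are disjoint sets $S,Z\subseteq V$ with
$$N(S)\subseteq Z,\qquad 1\le|S\cap R|\le1800k^5,\qquad |Z|\le128L\cdot\mathrm{vol}(S\cup Z).\tag{1}$$
If the data are rational and each terminal lies in at most $\Delta$ of the labels used, such sets can be found deterministically in time $\Delta^{O(T)}$ times a polynomial in the input size.

*Proof.* **Step 1: the number of samples.** Choose $\mathbf u$ uniformly from $R$. Given $\mathbf u$, draw $\mathbf z_1,\mathbf z_2,\dots$ independently from $\mu_{\mathbf u}$. Let
$$I_t=I(\mathbf u;\mathbf z_{t+1}\mid\mathbf z_1,\dots,\mathbf z_t)$$
be the conditional mutual information, with natural logarithms. By (P1), $\mathbf u\in\mathbf z_1$, and $|\mathbf z_1|\le k$. The chain rule therefore gives
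$$\sum_{t=1}^TI_t\le H(\mathbf u\mid\mathbf z_1)\le\ln k.$$
So $\sum_{t=1}^T(I_t+1)\le2T\le\sum_{t=1}^TL/t$, and we can fix $t\in\{1,\dots,T\}$ with
$$t(I_t+1)\le L.\tag{2}$$
Put $\lambda=4(I_t+1)$. Note that $t\le L$ and $e^\lambda\le e^4k^4$.

**Step 2: predicting the next label.** Write $\mathbf a=(\mathbf z_1,\dots,\mathbf z_t)$ and $\mathbf z=\mathbf z_{t+1}$. Define $\nu_a(z)=\Pr[\mathbf z=z\mid\mathbf a=a]$, with $\nu_a\equiv0$ if $\Pr[\mathbf a=a]=0$.

Let $\rho=\mu_{\mathbf u}(\mathbf z)/\nu_{\mathbf a}(\mathbf z)$. Then $\mathbb E\ln\rho=I_t$. Also $\mathbb E[1/\rho]\le1$, as one sees by conditioning on $(\mathbf u,\mathbf a)$ and summing over $\mathbf z$. Since $\max\{0,\ln\rho\}\le\ln\rho+1/\rho$, Markov's inequality gives
$$\Pr[\rho>e^\lambda]\le(I_t+1)/\lambda=1/4.\tag{3}$$

**Step 3: a family of Lipschitz functions.** Let $\Omega$ be the set of pairs $\omega=(z,s)$, where $z$ is a label and $s\in(0,1]$. Give $\Omega$ the product of counting measure and Lebesgue measure. For every vertex $v$, terminal or not, define
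$$g_\omega(v)=\Pr_{a\sim\mu_v^{\otimes t}}\bigl[s\le e^\lambda\nu_a(z)\bigr].$$
Total variation distance is subadditive over products, so (P2) gives
$$|g_\omega(u)-g_\omega(v)|\le t(x_u+x_v)\qquad(uv\in E).\tag{4}$$
Since $\sum_z\nu_a(z)\le1$ for every $a$,
$$\int_\Omega g_\omega(v)\,d\omega\le e^\lambda\qquad(v\in V).\tag{5}$$

For $\omega=(z,s)$ put
$$U_\omega=\{v\in V:g_\omega(v)\ge1/8\},\qquad D_\omega=\{u\in R\cap z:g_\omega(u)\ge1/2\}.$$
By (5),
$$\int_\Omega\mathrm{vol}(U_\omega)\,d\omega\le8e^\lambda\,\mathrm{vol}(V)\le16e^\lambda\sigma|R|.\tag{6}$$

Next draw $\mathbf s$ uniformly from $(0,\mu_{\mathbf u}(\mathbf z)]$. Given $\mathbf u$, the tuple $\mathbf a$ is independent of $(\mathbf z,\mathbf s)$. So (3) gives
$$\mathbb E\bigl[1-g_{(\mathbf z,\mathbf s)}(\mathbf u)\bigr]=\Pr\bigl[\mathbf s>e^\lambda\nu_{\mathbf a}(\mathbf z)\bigr]\le1/4.$$
Hence $\mathbf u\in D_{(\mathbf z,\mathbf s)}$ with probability at least $1/2$. The density of $(\mathbf u,\mathbf z,\mathbf s)$ at $(u,z,s)$ is $1/|R|$ if $s\le\mu_u(z)$, and zero otherwise. Therefore
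$$\int_\Omega|D_\omega|\,d\omega\ge|R|/2.\tag{7}$$

By (6) and (7), some $\omega$ satisfies
$$D_\omega\ne\emptyset,\qquad\mathrm{vol}(U_\omega)\le32e^\lambda\sigma|D_\omega|.\tag{8}$$
Fix it and drop the subscript. Since $|D|\le k$, we get $|U\cap R|\le32e^4k^5\le1800k^5$.

**Step 4: region growing.** Associate with $v$ the interval $J_v=[g(v)-tx_v,\ g(v)+tx_v]$, and note that $tx_v\le1/16$. For $\theta\in[1/4,3/8]$ let
$$S_\theta=\{v:J_v\subseteq(\theta,\infty)\},\qquad Z_\theta=\{v:\theta\in J_v\}.$$
By (4), the intervals of adjacent vertices intersect, so $N(S_\theta)\subseteq Z_\theta$. Also $D\subseteq S_\theta$ and $S_\theta\cup Z_\theta\subseteq U$. Thus the first two conditions of (1) hold for every such $\theta$.

Define
$$\phi(\theta)=\sigma|D|+\frac1{2t}\sum_v\operatorname{length}\bigl(J_v\cap[\theta,\infty)\bigr).$$
This function is continuous and piecewise linear, with $\phi'(\theta)=-|Z_\theta|/(2t)$ outside a finite set. It satisfies
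$$\sigma|D|\le\phi(\theta)\le\mathrm{vol}(S_\theta\cup Z_\theta)\le\mathrm{vol}(U).$$
By (8),
$$\int_{1/4}^{3/8}\frac{|Z_\theta|}{2t\,\phi(\theta)}\,d\theta=\ln\frac{\phi(1/4)}{\phi(3/8)}\le\lambda+\ln32\le8(I_t+1).$$
So some $\theta$ has $|Z_\theta|\le128\,t(I_t+1)\,\phi(\theta)$. With (2), this gives the third condition of (1).

**Step 5: the algorithm.** For each $t\le T$, at most $|R|\Delta^t$ tuples $a$ have positive probability, so we can tabulate $\nu$. The function $g$ above has the form
$$v\mapsto\Pr_{a\sim\mu_v^{\otimes t}}[\nu_a(z)\ge c],$$
where $c$ is a positive entry of the table. Try all $t$, $z$ and $c$. For each choice, try the $O(n)$ distinct pairs $(S_\theta,Z_\theta)$ and test (1). Only rational arithmetic is needed. ∎

### 2.3 Proof of Theorem 1

Take $k=c_0h^2$, where the absolute constant $c_0$ is large enough that $k\ge9600Lh$. This is possible because $L=O(\log k)$. Then $L=O(\log\eta/\log\log\eta)$.

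Given a nonempty deletion set $R$, we compute another deletion set $R^*$. Use $R$ as the terminal set and compute $(x,\mu)$ by Lemma 4. Put $\xi=x(V)+|R|/k$ and $\sigma=2\xi/|R|$. By Lemmas 3 and 4,
$$\xi\le5\,\mathrm{OPT}+6h|R|/k.$$

First remove all vertices with $x_v>1/(16L)$ and put them in a set $Y$. Then, while the remaining graph has at least $|R|/2$ terminals, apply Lemma 5 to it with this $\sigma$, add $Z$ to $Y$, and remove $S\cup Z$. The lemma applies because the remaining $x$-mass is at most $\xi=\sigma|R|/2$. Each round removes a terminal. The removed sets are disjoint, so
$$|Y|\le16L\xi+128L(\xi+\sigma|R|)=400L\xi.$$

Let $R_1$ be the set of terminals left at the end, so $|R_1|<|R|/2$. Each component of $G-Y-R_1$ either lies inside one of the sets $S$ or has no terminals. Since $\mathrm{tw}(G-R)\le\eta$, it follows that
$$\mathrm{tw}(G-Y-R_1)\le\eta+1800k^5.$$
By (F3) we compute a minimum deletion set $X$ of this graph; it has $|X|\le\mathrm{OPT}$. Then $R^*=Y\cup R_1\cup X$ is a deletion set of $G$, and
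$$|R^*|\le(2000L+1)\,\mathrm{OPT}+\Bigl(\frac{2400Lh}{k}+\frac12\Bigr)|R|\le(2000L+1)\,\mathrm{OPT}+\frac34|R|.$$

Start with $R=V$, and replace $R$ by $R^*$ as long as $R\neq\emptyset$ and $|R^*|<|R|$. There are at most $n$ replacements. At the end, $|R|\le(8000L+4)\,\mathrm{OPT}$. Every step is deterministic and takes time $f(\mathcal F)n^{O(1)}$. ∎

## 3. The weighted problem

Vertices of weight zero can be deleted at the start, so assume that the weights $w$ are positive. Put
$$r=9h,\qquad b=5r.$$

### 3.1 Cores and pieces

A *core* of a graph $H$ is a set $W$ of $2b+1$ vertices such that, for every $Z\subseteq V(H)$ with $|Z|\le b$, some component of $H-Z$ contains more than $b$ vertices of $W$. This component is unique, and we denote its vertex set by $K^H_W(Z)$. We use three immediate properties.

- A connected set that avoids $Z$ and contains more than $b$ vertices of $W$ lies in $K_W^H(Z)$. In particular, $K^H_W(Z')\subseteq K^H_W(Z)$ if $Z\subseteq Z'$.
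- A core of an induced subgraph of $G$ is a core of $G$.
- A graph without a core has treewidth at most $3b$, by (F2).

For $B\subseteq V(G)$ with $|B|\le r$, let $C_B$ be the union of those components of $G-B$ that are not equal to $K^G_W(B)$ for any core $W$ of $G$. The *piece* of $B$ is $P_B=B\cup C_B$.

We have $N(C_B)\subseteq B$. The graph $G[C_B]$ has no core, because such a core $W$ would satisfy $K^G_W(B)\subseteq C_B$. Hence
$$\mathrm{tw}(G[P_B])\le3b+r.\tag{9}$$
All cores and pieces can be listed by brute force in time $n^{O(\eta)}$.

### 3.2 Weak modulators

A set $X\subseteq V(G)$ is a *weak modulator* of $G$ if the following hold.

- **(W1)** For every $Q\subseteq N(X)$, the graph $G-X$ has a separation $(A_1,Y,A_2)$ with $|Y|\le h$ and $|A_i\cap Q|\le\frac23|Q|$ for $i=1,2$.
- **(W2)** For every induced subgraph $H$ of $G$, every core $W$ of $H$, and every $Z\subseteq V(H)\setminus X$ with $|Z|\le r$, the set $K^H_W(Z)$ meets $X$.

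Let $\Phi(G)$ be the minimum weight of a weak modulator. It is used only in the analysis.

**Lemma 6.** Every deletion set is a weak modulator. If $X$ is a weak modulator of $G$, then $X\setminus S$ is a weak modulator of $G-S$ for every $S\subseteq V(G)$. Consequently, $\Phi(G-S)\le\Phi(G)\le\mathrm{OPT}$.

*Proof.* Let $X$ be a deletion set. Then (W1) follows from (F1). For (W2), suppose that $K=K^H_W(Z)$ avoids $X$. Then $\mathrm{tw}(H[K])\le\eta$. By (F1), some $Y\subseteq K$ with $|Y|\le h$ leaves at most $b$ vertices of $W$ in every component of $H[K]-Y$. This contradicts $K^H_W(Z\cup Y)\subseteq K\setminus Y$.

For the second statement, (W2) is inherited directly. For (W1), note that $N_{G-S}(X\setminus S)\subseteq N_G(X)$, and restrict the separation. ∎

Given a weak modulator $X$, a *region* is a pair $(U,Z)$ of disjoint subsets of $V(G)\setminus X$ with $N_G(U)\subseteq Z$. Its *order* is $|Z|$. It *covers* the vertices and edges of $G[U\cup Z]$.

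**Lemma 7.** For every region $(U,Z)$ of order $s$, there are two regions that together cover everything it covers, and whose orders satisfy
$$s_1,s_2\le\tfrac23s+2h,\qquad s_1+s_2\le s+2h.$$

*Proof.* Let $Z'$ be a minimum vertex set meeting all paths in $G-X$ from $U\cup Z$ to $N(X)$. The set $Z$ meets all these paths, because $U\cap N(X)=\emptyset$. So $|Z'|\le s$.

Let $U'$ be the union of the components of $G-X-Z'$ that avoid $N(X)$. Then $(U',Z')$ is a region, and $U\cup Z\subseteq U'\cup Z'$.

By Menger's theorem, $G-X$ has $|Z'|$ disjoint paths from $Z'$ to $N(X)$. Let $Q$ be the set of their ends in $N(X)$, and take $(A_1,Y,A_2)$ from (W1). A path starting in $Z'\cap A_i$ either meets $Y$ or ends in $Q\cap A_i$. Hence $|Z'\cap A_i|\le\frac23s+h$.

The two regions $\bigl(U'\cap A_i,\ (Z'\cap A_i)\cup Y\bigr)$, $i=1,2$, have the required properties. ∎

**Lemma 8.** Let $X$ be a weak modulator of $G$.

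(a) Property (W2) remains true with $2r$ in place of $r$.

(b) The edges covered by a region of order $s$ can be covered by at most $\max\{1,s/h-2\}$ of the graphs $G[P_B]$.

*Proof.* (a) Fix $H$ and $W$. By Lemma 6, we may work in $H$ with the weak modulator $X\cap V(H)$. Let $Z$ be a smallest counterexample, so that $r<s=|Z|\le2r$.

The pair $(K^H_W(Z),Z)$ is a region. Split it by Lemma 7 into $(U_1,Z_1)$ and $(U_2,Z_2)$. The set $Z^*=Z\cup Z_1\cup Z_2$ has size at most $2s+2h\le b$. The set $K_W^H(Z^*)$ lies in $K^H_W(Z)$ and avoids $Z_1\cup Z_2$, so it meets some $U_i$.

Then $K^H_W(Z_i)$ also meets $U_i$. It is therefore contained in $U_i$, and avoids $X$. Since $|Z_i|\le\frac23s+2h<s$, this contradicts the choice of $Z$.

(b) Use induction on $s$. If $s\le r$, then (W2) shows that no component of $G[U]$ has the form $K^G_W(Z)$. So $U\cup Z\subseteq P_Z$, and one piece suffices.

If $s>9h$, apply Lemma 7; both new orders are less than $s$. If $s_1,s_2\ge3h$, we use at most $(s_1+s_2)/h-4\le s/h-2$ pieces. Otherwise we use at most $1+2s/(3h)\le s/h-2$ pieces. ∎

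### 3.3 A piece that meets every weak modulator with constant probability

Let $y$ be an optimal solution, of value $m$, of the fractional covering program
$$\min\sum_{|B|\le r}y_B\qquad\text{subject to}\qquad y\ge0,\qquad\sum_{B:\ e\subseteq P_B}y_B\ge1\quad(e\in E(G)).\tag{10}$$
The program is feasible because $e\subseteq P_e$. It can be solved in time $n^{O(\eta)}$.

**Lemma 9.** If $G$ has a core, then every weak modulator $X$ satisfies
$$q:=\sum_{B:\ P_B\cap X\ne\emptyset}y_B\ \ge\ \frac m{20}.$$

*Proof.* Call $B$ *touched* if $P_B$ meets $X$. For an edge $e$, let $\gamma(e)$ be the sum of $y_B$ over touched $B$ with $e\subseteq P_B$. Every edge with an end in $X$ has $\gamma(e)\ge1$. Such an edge exists, because $X$ meets $K^G_W(\emptyset)$ for a core $W$. So $q\ge1$.

For a vertex $v$, let $c_v$ be the sum of $y_B$ over touched $B$ containing $v$. Then $\sum_vc_v\le rq$. If $v\notin B$, then $P_B$ contains either all edges at $v$ or none of them. Hence the values of $\gamma$ on the edges at $v$ differ by at most $c_v$.

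For $\theta\in(1/2,1)$, let $E_\theta=\{e:\gamma(e)<\theta\}$. Let $Z_\theta$ be the set of vertices incident both with an edge in $E_\theta$ and with an edge outside it. For uniformly random $\theta$ we have $\Pr[v\in Z_\theta]\le2c_v$. Fix $\theta$ with $|Z_\theta|\le2rq=18hq$.

Let $U$ be the set of ends of edges of $E_\theta$ that are not in $Z_\theta$. No edge of $E_\theta$ meets $X$, so $(U,Z_\theta)$ is a region covering $E_\theta$. By Lemma 8(b) and $q\ge1$, at most $18q$ pieces cover $E_\theta$.

Give each of these pieces value $1$, and add $2y_B$ for every touched $B$. This is feasible for (10), since edges outside $E_\theta$ have $\gamma(e)>1/2$. Hence $m\le18q+2q$. ∎

### 3.4 Exchanging inside a piece

Fix $B$ with $|B|\le r$, and write $C=C_B$ and $P=P_B$. For a vertex set $S$, let $\Lambda(S)$ be the set of pairs $(I,J)$ such that:

- $I$ and $J$ are disjoint subsets of $B$ of equal size, and
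- $G$ has $|I|$ vertex-disjoint paths from $I$ to $J$ whose internal vertices all lie in $C\setminus S$.

Thus $\Lambda(S)$ depends only on $S\cap C$, and it can only shrink as $S$ grows. Say that $S\subseteq P$ *dominates* $X$ in $P$ if
$$X\cap B\subseteq S\qquad\text{and}\qquad\Lambda(S)\subseteq\Lambda(X).$$

**Lemma 10.** If $X$ is a weak modulator of $G$ and $S$ dominates $X$ in $P$, then $X'=X\setminus P$ is a weak modulator of $G-S$.

*Proof.* Note that $X\subseteq X'\cup C\cup S$.

*(W1).* Let $Q\subseteq N_{G-S}(X')$. Vertices of $C$ have no neighbors outside $P$, so $Q\cap C=\emptyset$. It follows that $Q\subseteq N_G(X)$. Take the separation $(A_1,Y,A_2)$ of $G-X$ given by (W1), and put
$$B_i=B\cap A_i,\qquad G'=G[(C\setminus S)\cup B_1\cup B_2].$$

Consider a maximum family of disjoint $B_1$–$B_2$ paths in $G'$. We may assume that their internal vertices lie in $C\setminus S$. Since $\Lambda(S)\subseteq\Lambda(X)$, the graph $G-X$ has equally many disjoint $B_1$–$B_2$ paths with internal vertices in $C$. Each of these meets $Y\cap C$.

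By Menger's theorem, $G'$ therefore has a separation $(A'_1,Y',A'_2)$ with $|Y'|\le|Y\cap C|$ and $B_i\subseteq A'_i\cup Y'$. Define
$$Y^*=(Y\setminus C)\cup Y',\qquad A^*_i=\bigl(A_i\setminus(C\cup Y')\bigr)\cup A'_i.$$
These three sets partition $(V(G)\setminus(C\cup X))\cup(C\setminus S)$, which contains $V(G-S-X')$. We have $|Y^*|\le h$ and $A_i^*\setminus C\subseteq A_i$.

An $A^*_1$–$A^*_2$ edge with no end in $C$ would join $A_1$ to $A_2$. One with an end in $C$ would join $A'_1$ to $A'_2$ in $G'$. So there is no such edge. Also $A^*_i\cap Q\subseteq A_i\cap Q$. Restricting to $G-S-X'$ gives the required separation.

*(W2).* Let $H$ be an induced subgraph of $G-S$ with a core $W$, and let $Z\subseteq V(H)\setminus X'$ have size at most $r$. The set
$$Z'=(Z\setminus C)\cup(B\cap V(H))$$
avoids $X$ and has size at most $2r$. By Lemma 8(a), $K'=K^H_W(Z')$ meets $X$.

Since $K'$ avoids $B$, it lies in $K^G_W(B)$, which is disjoint from $P$ by definition. So $K'$ meets $X'$. It also avoids $Z\subseteq Z'\cup C$, and hence $K'\subseteq K^H_W(Z)$. Thus $K^H_W(Z)$ meets $X'$. ∎

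The next lemma is the reason the approximation ratio is polynomial.

**Lemma 11.** If $S_0\subseteq\dots\subseteq S_j\subseteq C$ and $\Lambda(S_0)\supsetneq\dots\supsetneq\Lambda(S_j)$, then $j\le r^2$.

*Proof.* For $S\subseteq C$, consider complex matrices $M$ with rows and columns indexed by $P$. Call the entry $M_{uv}$ *allowed* if $uv$ is an edge of $G-S$, or if $u=v\in C$. Let $\mathcal M(S)$ be the set of matrices that vanish outside the allowed entries and have $M_{CC}$ invertible. No symmetry is required. This is a nonempty Zariski-open subset of a linear space, so it is irreducible.

Let $\mathcal V(S)\subseteq\mathbb C^{B\times B}$ be the Zariski closure of the set of Schur complements
$$M_{BB}-M_{BC}M_{CC}^{-1}M_{CB},\qquad M\in\mathcal M(S).$$
It is the closure of the image of an irreducible set under a regular map, so it is irreducible. If $S\subseteq S'$, then $\mathcal M(S')\subseteq\mathcal M(S)$, and so $\mathcal V(S')\subseteq\mathcal V(S)$.

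We claim that $\mathcal V(S)$ determines $\Lambda(S)$. Let $I,J\subseteq B$ be disjoint and of equal size. The $(I,J)$-minor of the Schur complement equals
$$\pm\det M_{I\cup C,\,J\cup C}\,/\det M_{CC}.$$
The allowed entries are independent variables. So the numerator is a nonzero polynomial exactly when some bijection $I\cup C\to J\cup C$ uses only allowed entries.

Such a bijection fixes every vertex of $S$. Iterating it from the vertices of $I$ gives disjoint paths to $J$ with internal vertices in $C\setminus S$. Conversely, such paths give a bijection that fixes the unused vertices of $C$. Hence $(I,J)\in\Lambda(S)$ exactly when the $(I,J)$-minor does not vanish identically on $\mathcal V(S)$. This proves the claim.

It follows that $\mathcal V(S_0)\supsetneq\dots\supsetneq\mathcal V(S_j)$. A proper closed subset of an irreducible variety has smaller dimension, so $j\le|B|^2\le r^2$. ∎

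**Lemma 12.** In time $f(\eta)$ times a polynomial, one can compute a family $\mathcal Y_B$ of at most $r^2+r$ nonempty subsets of $P$ with the following property. For every $X\subseteq V(G)$ and every $\tau\ge w(X\cap P)$, the set
$$S_B(\tau)=\bigcup\{Y\in\mathcal Y_B:w(Y)\le\tau\}$$
dominates $X$ in $P$.

*Proof.* Start with $S_0=\emptyset$. While some $Y\subseteq C$ satisfies $\Lambda(S_{i-1})\not\subseteq\Lambda(Y)$, choose such a set $Y_i$ of minimum weight and put $S_i=S_{i-1}\cup Y_i$. Then $Y_i\neq\emptyset$ and
$$\Lambda(S_i)\subseteq\Lambda(S_{i-1})\cap\Lambda(Y_i)\subsetneq\Lambda(S_{i-1}).$$
By Lemma 11 there are at most $r^2$ steps. For each of the at most $3^r$ pairs $(I,J)$, the condition $(I,J)\in\Lambda(Y)$ is expressible in monadic second-order logic on $G[P]$. So each step can be carried out using (9) and (F3).

Let $\mathcal Y_B$ consist of the sets $Y_i$ and the singletons of $B$. Fix $X$ and $\tau\ge w(X\cap P)$. Clearly $X\cap B\subseteq S_B(\tau)$.

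Let $j$ be the first index with $\Lambda(S_j)\subseteq\Lambda(X)$; it exists by the stopping rule. For every $1\le i\le j$, the set $X\cap C$ was a candidate when $Y_i$ was chosen, so $w(Y_i)\le\tau$. Therefore $S_j\subseteq S_B(\tau)$, which gives $\Lambda(S_B(\tau))\subseteq\Lambda(X)$. ∎

### 3.5 Proof of Theorem 2

Suppose that the current graph $G$ has a core. Solve (10) and compute all the families $\mathcal Y_B$. Let $w_0$ be the smallest vertex weight. Define a random set $S$ as follows.

1. Choose $B$ with probability $y_B/m$.
2. Independently, choose $\tau\ge w_0$ with $\Pr[\tau\ge a]=w_0/a$ for all $a\ge w_0$.
3. Put $S=S_B(\tau)$.

Given $B$, each $Y\in\mathcal Y_B$ enters the union with probability $w_0/w(Y)$. Hence
$$\mathbb E\,w(S)\le(r^2+r)\,w_0.$$

Let $X$ be a minimum-weight weak modulator of $G$. By Lemma 9, $P_B$ meets $X$ with probability at least $1/20$. Given such a $B$, the event $\tau\ge w(X\cap P_B)$ has probability $w_0/w(X\cap P_B)$. On this event, Lemmas 10 and 12 give
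$$\Phi(G)-\Phi(G-S)\ge w(X\cap P_B).$$
In all other cases the difference is nonnegative, by Lemma 6. So $\mathbb E[\Phi(G)-\Phi(G-S)]\ge w_0/20$. Since $20(r^2+r)\le1800h^2$, we obtain
$$\mathbb E\,w(S)\le1800h^2\cdot\mathbb E\bigl[\Phi(G)-\Phi(G-S)\bigr].\tag{11}$$

Outcomes with $S=\emptyset$ contribute zero to both sides of (11). The event $S\ne\emptyset$ has positive probability, because the expected decrease of $\Phi$ is positive. So (11) remains true after conditioning on $S\ne\emptyset$.

For each $B$, the set $S_B(\tau)$ takes at most $r^2+r+1$ values, with explicit rational probabilities. The conditional distribution can therefore be written down and sampled within the stated expected time.

**The algorithm.** While the current graph has a core, sample a nonempty $S$ from this conditional distribution and delete it. When no core remains, the graph has treewidth at most $3b$. Compute a minimum-weight deletion set of it by (F3), and output this set together with all the vertices deleted earlier.

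The output is always a deletion set. There are at most $n$ rounds, which gives the running time. Apply (11) to each round, conditioned on the earlier rounds, and sum. The potential telescopes, so the sampled sets have expected total weight at most $1800h^2$ times the initial value of $\Phi$. By Lemma 6, this is at most $1800h^2\cdot\mathrm{OPT}$. The last step adds at most $\mathrm{OPT}$. ∎
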